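# The Lightest Particles and Solitons of Gapped 2D Quantum Chromodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gapped two-dimensional QCD has degenerate vacua and a non-invertible symmetry that can place particles and solitons in a common multiplet. Earlier work exhibited this in examples and left open which multiplets the dynamics selects. We determine the lightest multiplet for every gapped theory with a simple gauge group and current algebra level at least two. It is the image of the adjoint anyon under anyon condensation. The derivation rests on operator inequalities for the light-front Hamiltonian, which also fix the mass to within eight percent. Except for adjoint matter in $SU(2)$ and $SU(3)$, this multiplet contains both stable particles and stable solitons within a single universe. Particle-soliton degeneracy therefore occurs at the mass gap itself. For product gauge groups, each simple factor of level at least two contributes a stable multiplet of the same kind.

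## I. Introduction

Symmetry tells us how the states of a strongly coupled theory are grouped, but rarely which group is lightest. Two-dimensional quantum chromodynamics (QCD$_2$) with massless quarks is a setting in which both questions can be answered. When it is gapped, it has many vacua, related by non-invertible topological lines [1–3]. Its excitations are particles above one vacuum and solitons joining two, and the lines can force these to have equal masses [4,5].

Córdova, García-Sepúlveda and Holfester [6] applied this mechanism to three theories: $SO(3)+\psi_{\mathbf 5}$, $Spin(9)+\psi_{\mathbf{16}}$ and $PSU(4)+\psi_{\mathbf{15}}$. They encoded each allowed multiplet in a quiver and used connectedness to infer that certain stable states exist. In the last two cases several quivers remained possible, and in no case were masses determined. Lattice calculations have since found the predicted particle degeneracies in several small theories, with indirect evidence for the solitons [7].

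In this work we treat all gapped theories together. For a simple gauge group we obtain three results.

- **The lightest multiplet.** At level $k\ge2$, the lightest excitations fill the quiver of the adjoint representation. All other multiplets are strictly heavier.
- **Its mass.** With $h$ the dual Coxeter number and $\Delta=h/(k+h)$,
$$
(k+2h)\Big(1+\frac{\pi\Delta}{2}\Big)\le\frac{2\pi M^2}{g^2}\le(k+2h)(1+2\Delta). \tag{1}
$$
- **Classification.** A multiplet containing both particles and solitons exists in the neutral universe if and only if the theory is not $SU(2)$ or $SU(3)$ with an adjoint, or $Spin(N)$ with a vector. When such a multiplet exists, the lightest one is an example.

These results settle the choices left open in [6] and correct its $Spin(9)$ example.

Several ingredients come from earlier work. The full set of lines commuting with the gauge currents was identified in [1], and we use the representation theory of [5]. The decomposition of the light-front Hamiltonian into current blocks is due to Kutasov and Schwimmer [8] (see also [9,10]). States built from two currents, and from one current on an adjoint primary, were studied in [11,12]. The use of quasi-primaries as trial states follows [13]. What we add is an ordering of the blocks at finite rank and level, and the resulting classification.

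## II. Background on QCD$_2$

Let $G$ be simple and simply connected, with massless Majorana fermions in a representation $\mathbf R$ of dimension $d$. The gauge kinetic term is $-F^A_{\mu\nu}F^{A\mu\nu}/4g^2$, with generators normalized as $\mathrm{tr}\,T^AT^B=\frac12\delta^{AB}$ for the $SU(N)$ fundamental (long roots of unit length in general). As in [6], we bosonize, so that the matter is the $Spin(d)_1$ WZW model. The gauge currents generate a subalgebra $G_k$. We write
$$
\kappa=k+h,\qquad \Delta=h/\kappa ,
$$
and denote the adjoint highest weight by $\theta$. For $k\geq 2$, the adjoint primary has dimension $\Delta$.

The theory is gapped precisely when $G_k\subset Spin(d)_1$ is a conformal embedding [2]. Up to automorphisms, the complete list is the following [2,14]. Here $Sp(N)$ has rank $N$, and brackets denote Young diagrams.

| $G$ | $\mathbf R$ | $k$ | $\Delta$ | $\Lambda^2\mathbf R\ominus\mathbf{adj}$ |
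|---|---|---|---|---|
| any | $\mathbf{adj}$ | $h$ | $1/2$ | see App. B |
| $SU(2)$ | $\mathbf 5$ | $10$ | $1/6$ | $\mathbf 7$ |
| $Spin(N)$, $N\ge5$ | $[2]$ | $N+2$ | $(N-2)/2N$ | $[3,1]$ |
| $Sp(N)$, $N\ge3$ | $[1,1]$ | $N-1$ | $(N+1)/2N$ | $[2,1,1]$ |
| $Sp(4)$ | $\mathbf{42}$ | $7$ | $5/12$ | $\mathbf{825}$ |
| $SU(8)$ | $\mathbf{70}$ | $10$ | $4/9$ | $\mathbf{2352}$ |
| $Spin(16)$ | $\mathbf{128}$ | $16$ | $7/15$ | $\mathbf{8008}$ |
| $F_4$ | $\mathbf{26}$ | $3$ | $3/4$ | $\mathbf{273}$ |
| $Spin(9)$ | $\mathbf{16}$ | $2$ | $7/9$ | $\mathbf{84}$ |
| $Spin(N)$, $N\ge5$ | $\mathbf N$ | $1$ | $(N-2)/(N-1)$ | none |

Every entry with $k\ge2$ has $\Delta\le7/9$.

The center of $G$ acts on $\mathbf R$ by $\pm1$. It therefore maps into the center of $Spin(d)$ and acts trivially on the WZW field. The bosonized theory thus splits into universes labeled by center charge. The *neutral universe* is the theory with gauge group $G/Z(G)$.

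We make two physical assumptions.

1. The infrared is described by the topological coset $Spin(d)_1/G_k$, as in [6].
2. Masses are given by light-front quantization, as formulated in Section III, in the limit of infinite resolution. As usual, levels below the two-particle threshold are stable one-particle states.

The inequalities and fusion computations in the appendices are exact statements about affine Lie algebras and use neither assumption.

## III. Anyon Condensation and Current Blocks

Let $\mathcal G$ be the category of integrable $G_k$ representations. The vacuum module of $Spin(d)_1$ is a commutative algebra $\mathcal A$ in $\mathcal G$. The boundary fusion category of [3,6] is the category $\mathcal C=\mathcal G_{\mathcal A}$ of $\mathcal A$-modules, and its simple objects label the vacua. They include the identity $1$ and the vector $v$ of $Spin(d)_1$. The condensation map $p(\lambda)=\lambda\otimes\mathcal A$ respects fusion and obeys
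$$
\mathrm{Hom}_{\mathcal C}(p(\lambda),n)=\mathrm{Hom}_{\mathcal G}(\lambda,n). \tag{2}
$$

The symmetry is larger than $\mathcal C$. Every line commuting with the left and right $G_k$ currents survives gauging, and these lines form the bimodule category ${}_{\mathcal A}\mathcal G_{\mathcal A}$ [1]. Multiplets are the simple objects of the category dual to the symmetry with respect to the vacua [5]. The dual of ${}_{\mathcal A}\mathcal G_{\mathcal A}$ with respect to $\mathcal G_{\mathcal A}$ is $\mathcal G$ itself [15]. Multiplets are therefore labeled by integrable weights $\lambda$, and the quiver of $\lambda$ has
$$
(\mathsf N_\lambda)_{mn}=\dim\mathrm{Hom}_{\mathcal C}(p(\lambda)\otimes m,n) \tag{3}
$$
arrows from $m$ to $n$. Loops are particles, and the other arrows are solitons. When $p(\lambda)$ is not simple, several of the multiplets of [6] are joined into one.

The same label appears on the light front. A right-moving operator at the end of the line $n$ takes the vacuum $1$ into the sector $(1,n)$, and these operators form the $G_k$ module $n$. More generally, the chiral module between $m$ and $n$ is the one familiar from boundary conformal field theory [16]. Imposing Gauss's law gives the light-front state space
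$$
\mathcal H_{m,n}=\bigoplus_\lambda \mathrm{Hom}_{\mathcal C}(p(\lambda)\otimes m,n)\otimes\mathcal S_\lambda , \tag{4}
$$
where $\mathcal S_\lambda$ is the space of color singlets in the integrable module $L(\lambda)$. For $(m,n)=(1,1)$ and $(1,v)$, these are the usual sectors of even and odd fermion number. Only weights of zero center charge have singlets, so no soliton joins two universes.

The lines act on the first factor in (4), and the Hamiltonian acts on the second. With a compact null direction it takes the current-current form of [8]:
$$
M^2=\frac{g^2}{2\pi}L_0H,\qquad H=\sum_{j\ge1}\frac{J^a_{-j}J^a_j}{j^2}. \tag{5}
$$
The eigenvalue $K$ of $L_0$ is the resolution, and the continuum limit is $K\to\infty$. Each level of (5) in $\mathcal S_\lambda$ gives one copy of the quiver $\mathsf N_\lambda$. To find the lightest multiplet, we must compare different affine modules.

## IV. The Lightest Multiplet

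Set $E=2\pi M^2/(g^2\kappa)$. In Appendix A we derive the following bounds, which hold in the continuum limit for every $G$ and $k$. Those involving $\mathcal S_\theta$ require $k\ge2$.

The lowest level of $\mathcal S_\theta$ satisfies
$$
(1+\Delta)\Big(1+\frac{\pi\Delta}2\Big)\le E\le(1+\Delta)(1+2\Delta). \tag{6}
$$
Every state of $\mathcal S_\lambda$ with $\lambda\ne\theta$, other than the vacuum, satisfies
$$
E\ge3+2.04\,\Delta . \tag{7}
$$
The second level of $\mathcal S_\theta$, counted with multiplicity, satisfies
$$
E\ge\Big(1+\frac{\pi\Delta}2\Big)\frac{(1+\Delta)(2+\Delta)}{1+2\Delta}. \tag{8}
$$

The right side of (7) exceeds that of (6) by $2-0.96\Delta-2\Delta^2$. This decreases with $\Delta$ and is still larger than $0.04$ at $\Delta=7/9$. Hence **in every gapped theory with $k\ge2$, the lightest excitations transform in the multiplet $\theta$.** Being lightest, they are stable. Equation (6) is the window (1).

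The bound (8) exceeds the upper end of (6) when
$$
1+(\pi-3)\Delta-(4-\pi/2)\Delta^2>0 .
$$
This concave function is positive at $0$ and at $2/3$. For $\Delta\le2/3$ the lightest level therefore consists of exactly one copy of $\mathsf N_\theta$. That covers every theory with $k\geq2$ except $F_4+\psi_{\mathbf{26}}$ and $Spin(9)+\psi_{\mathbf{16}}$. In those two we have determined the quiver, but not the number of copies.

We next ask what the quiver contains. Let $X=p(\theta)$. Since $\Delta$ is not an integer, $\theta$ does not occur in $\mathcal A$. By (2), $X$ does not contain $1$, so the vacuum $1$ is joined by solitons to each constituent of $X$. In Appendix B we show that, except for $SU(2)$ and $SU(3)$ with an adjoint, some constituent $Y$ also carries a loop. The lightest quiver then contains
$$
1\ \rightleftarrows\ Y\ \circlearrowleft \tag{9}
$$
inside the neutral universe. **A stable particle above $Y$ and a stable soliton from $1$ to $Y$ both have mass equal to the gap.**

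The exceptions are real.

- For $SU(2)_2$, the neutral weights map to $1$ or $v$.
- For $SU(3)_3$, they map to $1$ or $v+s+c$, where $s,c$ are the spinors of $Spin(8)_1$.
- For $Spin(N)_1$, they map to $1$ or $v$.

In each case the neutral vacua are invertible lines. Every multiplet in that universe then consists only of particles or only of solitons. This completes the classification.

The inequalities also give a second stable multiplet. Appendix A exhibits excited states of $\mathcal S_0$ with $E\le6$. By (6) and (7), the two-particle threshold lies above $6$ when $\Delta\ge3/10$ or $k=1$. Since $\mathsf N_0$ is the identity matrix, **every vacuum supports a stable particle**, with the possible exception of the theory $SU(2)+\psi_{\mathbf 5}$.

## V. Examples of Particle-Soliton Degeneracy

For the first three examples we use the notation, condensation maps and fusion tables of [6].

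**$SO(3)+\psi_{\mathbf 5}$.** Here $p(\theta)=A$. In the basis $(1,A,v)$,
$$
\mathsf N_\theta=\begin{pmatrix}0&1&0\\1&2&1\\0&1&0\end{pmatrix},\qquad 1.67<M/g<1.73 .
$$
This is the multiplet that [6] showed must exist. We learn that it is the lightest and occurs once at that mass. The window agrees with the lattice particle mass $M\approx1.7g$ [7], and it applies to the solitons as well.

**$Spin(9)+\psi_{\mathbf{16}}$.** Again $p(\theta)=A$. The quiver has two components, on $(1,A,s)$ and on $(v,B,c)$, each given by
$$
\mathsf N_\theta=\begin{pmatrix}0&1&0\\1&1&1\\0&1&0\end{pmatrix},\qquad 2.37<M/g<2.56 .
$$
This differs from all three candidates in [6], where the theory was taken to have no one-form symmetry. That is true of the fermionic theory, in which the center acts as $(-1)^F$. After bosonization the center acts trivially, and the two components are separate universes. They are distinguished by the operator $\phi_{(\mathbf s,\mathbf{44})}$, whose values $\pm1$ appear in the condensate matrix of [6]. The soliton from $A$ to $B$ inferred there is thus absent from the bosonized theory. Instead, each universe has a particle degenerate with two soliton-antisoliton pairs.

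**$PSU(4)+\psi_{\mathbf{15}}$.** Now $p(\theta)=v+A+B$. In the basis $(1,v,A,B)$,
$$
\mathsf N_\theta=\begin{pmatrix}0&1&1&1\\1&0&1&1\\1&1&2&3\\1&1&3&2\end{pmatrix},\qquad 1.84<M/g<1.96 .
$$
The analysis of [6] required one of the eight-state quivers $A$ or $B$, without deciding which. Both occur, together with $v$, and all have the same mass. The lightest level has four particles and sixteen solitons.

**Adjoint QCD$_2$ of any rank.** For a group of rank $r$, the lightest multiplet contains exactly
$$
\mathrm{Tr}\,\mathsf N_\theta=2^{r-1}(2r-1) \tag{10}
$$
particles, summed over the $3\cdot2^{r-1}$ vacua of all universes. This is derived in Appendix B. These particles and the accompanying solitons obey
$$
5.35<\frac{2\pi M^2}{g^2h}\le6
$$
for every group. The numerical value for $SU(N)$ at large $N$ is about $5.7$ in this normalization [9].

## Appendix A: Mass Inequalities

We use
$$
[J^a_j,J^b_l]=if^{abc}J^c_{j+l}+kj\,\delta^{ab}\delta_{j+l,0},\qquad f^{acd}f^{bcd}=2h\,\delta^{ab},\qquad [L_l,J^a_j]=-jJ^a_{j+l}.
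$$
Color indices inside norms are summed. Let $\psi\in\mathcal S_\lambda$ be a unit vector with $L_0=K>0$. Define
$$
w_j=\|J^a_j\psi\|^2,\qquad w_{lj}=\|J^b_lJ^a_j\psi\|^2\qquad(j,l\ge1).
$$
The Sugawara formula reads $\sum_{j\ge1}J^a_{-j}J^a_j=\kappa L_0-\frac12J^a_0J^a_0$. The vector $\psi$ is a singlet, while $J^a_j\psi$ is an adjoint, on which $J_0^aJ_0^a=2h$. Therefore
$$
\sum_jw_j=\kappa K,\qquad \sum_lw_{lj}=\kappa(K-j-\Delta)\,w_j. \tag{A1}
$$
All sums are finite, since $w_j=0$ for $j>K$.

We will bound $H$ through the auxiliary operator
$$
Q=\sum_{j\ge1}\frac{J^a_{-j}J^a_j}{j}.
$$

**The spectrum of $Q$.** The commutator with $L_1$ telescopes:
$$
[L_1,Q]=\sum_{j\ge1}\big(J^a_{1-j}J^a_j-J^a_{-j}J^a_{j+1}\big)=J^a_0J^a_1=J^a_1J^a_0 .
$$
This vanishes on singlets. Taking adjoints, $Q$ commutes with $L_{\pm1}$ and $L_0$ on $\mathcal S_\lambda$. It therefore suffices to bound $Q$ on quasi-primaries.

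Let $\psi$ be quasi-primary of dimension $D$. Then $L_1J^a_j\psi=-jJ^a_{j+1}\psi$. For the $sl_2$ Casimir $C=L_0(L_0-1)-L_{-1}L_1$ this gives
$$
\langle J^a_j\psi|C|J^a_j\psi\rangle=(D-j)(D-j-1)w_j-j^2w_{j+1}.
$$
Divide by $j$ and sum. The coefficient of $w_j$ becomes $D(D-1)/j-2(D-1)$. Using (A1), we obtain the identity
$$
D(D-1)\big(\langle Q\rangle-2\kappa\big)=\sum_{j\ge1}\frac1j\langle J^a_j\psi|C|J^a_j\psi\rangle . \tag{A2}
$$

On the family of a quasi-primary of dimension $\delta$, the Casimir equals $\delta(\delta-1)$. The vectors on the right of (A2) are color adjoints. An adjoint vector in $L(\lambda)$ has dimension at least $1$, unless $\lambda=\theta$ and the vector is the affine primary $\phi^a$. This is what singles out the adjoint block. On adjoint vectors we have $C\ge0$ for $\lambda\ne\theta$, and $C\ge-\Delta(1-\Delta)$ for $\lambda=\theta$.

The only singlet at depth zero is the vacuum. The only singlet at depth one is
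$$
\chi=J^a_{-1}\phi^a\in\mathcal S_\theta .
$$
It is quasi-primary with $D=1+\Delta$, and it is nonzero because $J^b_1\chi=(k+2h)\phi^b$. All other singlet quasi-primaries have depth at least two. In particular $D>1$ away from the vacuum.

For $\lambda\neq\theta$, (A2) now gives $\langle Q\rangle\geq2\kappa$. For $\lambda=\theta$ it gives
$$
\frac{\langle Q\rangle}{\kappa}\ge\frac{2D(D-1)}{D(D-1)+\Delta(1-\Delta)},
$$
which increases with $D$. Evaluating at $D=1+\Delta$ and $D=2+\Delta$, we conclude that for $K>0$
$$
\frac Q\kappa\ \ge\
\begin{cases}
2 & \text{on }\mathcal S_\lambda,\ \lambda\ne\theta,\\[2pt]
1+\Delta & \text{on }\mathcal S_\theta,\\[2pt]
\dfrac{(1+\Delta)(2+\Delta)}{1+2\Delta} & \text{on }\mathcal S_\theta,\text{ orthogonal to all }L_{-1}^i\chi .
\end{cases} \tag{A3}
$$

**From $Q$ to $H$.** Return to a general unit singlet with $L_0=K$. The current commutator gives
$$
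\|J^b_lJ^a_j\psi-J^a_jJ^b_l\psi\|^2=2h\,w_{j+l}.
$$
For positive numbers $u,u'$ and vectors $\xi,\xi'$,
$$
u\|\xi\|^2+u'\|\xi'\|^2\ge\frac{uu'}{u+u'}\|\xi-\xi'\|^2 .
$$
Choose $u(j)=j^{-2}-\beta/(Kj)$ with $\beta=0$ or $1$. This is positive whenever $w_{lj}\neq0$. Symmetrize $\sum_{j,l}u(j)w_{lj}$ in $j$ and $l$, and use (A1). The result is
$$
\sum_ju(j)(K-\Delta-j)\,w_j\ \ge\ \Delta\sum_sw_s\sum_{j=1}^{s-1}\frac{u(j)\,u(s-j)}{u(j)+u(s-j)}. \tag{A4}
$$

Put $x=\beta s/K\in[0,1]$. The inner summand is $s^{-2}\gamma_x(j/s)$, where
$$
\gamma_x(y)=\left[\frac{y^2}{1-xy}+\frac{(1-y)^2}{1-x(1-y)}\right]^{-1}.
$$
The bracket is convex in $y$ and symmetric about $1/2$. So $\gamma_x$ is unimodal, with maximum $2-x\le2$. Comparing the sum with an integral gives
$$
\sum_{j=1}^{s-1}\gamma_x(j/s)\ge s\int_0^1\gamma_x\,dy-2 .
$$

The function $uu'/(u+u')$ is jointly concave, and its arguments here are affine in $x$. Hence $\gamma_x(y)$ is concave in $x$. At the endpoints,
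$$
\int_0^1\gamma_0\,dy=\frac\pi2,\qquad \int_0^1\gamma_1\,dy=\int_0^1\frac{y(1-y)\,dy}{1-3y(1-y)}=\frac{4\pi}{9\sqrt3}-\frac13 .
$$
It follows that $\int_0^1\gamma_x\,dy\ge\pi/2-c_0x$, with
$$
c_0=\frac\pi2+\frac13-\frac{4\pi}{9\sqrt3}<1.1 .
$$

The inner sum in (A4) is therefore at least $\pi/2s-\beta c_0/K-2/s^2$. The right side of (A4) is at least
$$
\Delta\Big(\frac\pi2\langle Q\rangle-\beta c_0\kappa-2\langle H\rangle\Big),
$$
and the left side equals
$$
(K-\Delta)\langle H\rangle-\Big(1+\beta-\frac{\beta\Delta}K\Big)\langle Q\rangle+\beta\kappa .
$$
We arrive at an inequality valid at every resolution:
$$
(K+\Delta)\langle H\rangle\ge\Big(1+\beta+\frac{\pi\Delta}2-\frac{\beta\Delta}K\Big)\langle Q\rangle-\beta\kappa(1+c_0\Delta). \tag{A5}
$$

Now recall that $E=K\langle H\rangle/\kappa$, insert (A3), and let $K\to\infty$.

- With $\beta=0$, the second line of (A3) gives the lower bound in (6).
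- With $\beta=1$, the first line gives $E\ge3+(\pi-c_0)\Delta$, which implies (7).
- With $\beta=0$, the third line bounds $E$ on a subspace of codimension one at each resolution. The min-max principle then gives (8).

**Trial states.** Let $\eta$ be a singlet quasi-primary of dimension $1+\delta$, with $\delta>0$ and $J^a_j\eta=0$ for $j\ge2$. Then $J^a_1\eta$ is quasi-primary of dimension $\delta$. From $[J^a_j,L_{-1}]=jJ^a_{j-1}$ we find
$$
J^a_j\,e^{zL_{-1}}\eta=j\,z^{j-1}e^{zL_{-1}}J^a_1\eta .
$$
Consider the descendant $L_{-1}^{\ell-1}\eta$, which has $K=\ell+\delta$. Its weights are
$$
w_j\propto j^2\,\frac{(2\delta)_{\ell-j}}{(\ell-j)!},\qquad 1\le j\le\ell,
$$
where $(x)_i$ is the rising factorial.

Up to a common factor, $\sum_jw_j/j^2$ and $\sum_jw_j$ are the coefficients of $t^{\ell-1}$ in $(1-t)^{-2\delta-1}$ and $(1+t)(1-t)^{-2\delta-3}$. Their ratio is
$$
\frac{(1+\delta)(1+2\delta)}{(\ell+\delta)(\ell+2\delta)} .
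$$
Normalizing with (A1), we obtain
$$
\langle E\rangle=(1+\delta)(1+2\delta)\frac{K}{K+\delta}. \tag{A6}
$$
The choice $\eta=\chi$ has $\delta=\Delta$ and gives the upper bound in (6). The choice $\eta=L_{-2}|0\rangle$ has $\delta=1$ and gives $E\le6$ in $\mathcal S_0$.

## Appendix B: Quiver Calculations

We use two standard facts about the fusion coefficients $N_{\lambda\mu}^\nu$ of $G_k$.

1. They are bounded by the tensor product multiplicities, and equal them when the levels of $\lambda$ and $\mu$ sum to at most $k$.
2. $N_{\theta\mu}^\mu$ is one less than the number of nonzero affine Dynkin labels of $\mu$ [17]. In particular, $N_{\theta\theta}^\theta\ge1$ for $k\ge3$.

For a detailed study of the categories $\mathcal C$ attached to classical adjoint embeddings, see [18,19]. We need only the following calculation.

The line $X=p(\theta)$ is self-dual, so (2) gives
$$
\mathrm{End}(X)=\mathrm{Hom}_{\mathcal G}(\theta^{\otimes2},\mathcal A),\qquad \mathrm{Hom}(X\otimes X,X)=\mathrm{Hom}_{\mathcal G}(\theta^{\otimes3},\mathcal A). \tag{B1}
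$$
Every primary in $\theta^{\otimes2}$ has dimension at most $2(h+1)/\kappa$, the value for the weight $2\theta$. This is less than $2$ when $k\geq 2$. The primaries of $\mathcal A$ with dimension below $2$ are the vacuum and the constituents of $\Lambda^2\mathbf R\ominus\mathbf{adj}$. Only these contribute to $\mathrm{End}(X)$.

**Matter other than the adjoint.** None of the representations in the last column of the table occurs in $\mathbf{adj}\otimes\mathbf{adj}$.

- For $SU(2)$, the product has spins at most $2$.
- For $Spin(N)$, its diagrams have at most two columns. For $Sp(N)$, they have at most two rows.
- For $Sp(4)$, $SU(8)$ and $Spin(16)$, its largest constituents have dimensions $594$, $1232$ and $7020$.
- For $F_4$, it is $\mathbf 1+\mathbf{52}+\mathbf{324}+\mathbf{1053}+\mathbf{1274}$.
- For $Spin(9)$, it is $\mathbf 1+\mathbf{36}+\mathbf{44}+\mathbf{126}+\mathbf{495}+\mathbf{594}$.

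Thus $X$ is simple. By (B1), the number of loops at $X$ is $\dim\mathrm{Hom}(\theta^{\otimes3},\mathcal A)$. For $k\ge3$ this is at least $N_{\theta\theta}^\theta\ge1$.

Two theories have $k=2$. For $Spin(9)$, the tables of [6] give $X=A$ and $A\times A=1+s+A$. For $Sp(3)$, the Kac–Walton rule gives
$$
[2]\times[2]=[\,]+[1,1]+[2,2],\qquad [2]\times[1,1]=[2]+[1,1]+[2,1,1].
$$
So $\theta^{\otimes3}$ contains $[2,1,1]\subset\mathcal A$. In all these cases (9) holds with $Y=X$.

**Adjoint matter.** The module $v$ contains $\theta$ exactly once, as the fermion itself. Hence $X=v+W$, where $W$ contains neither $1$ nor $v$. It follows that
$$
\dim\mathrm{Hom}(W,vW)=\dim\mathrm{Hom}(X,vX)=\dim\mathrm{Hom}_{\mathcal G}(\theta^{\otimes2},v)\ge N_{\theta\theta}^\theta. \tag{B2}
$$

Suppose first that $G\ne SU(N)$. Then $\Lambda^2\mathbf{adj}\ominus\mathbf{adj}$ is irreducible and occurs once in $\mathbf{adj}\otimes\mathbf{adj}$, so $\dim\mathrm{End}(W)\le1$. Since $k=h\ge3$, (B2) shows that $W$ is nonzero, hence simple, and that $vW=W$. Because $v\subset X$, there is a loop at $W$.

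Now take $G=SU(N)$ with $N\ge4$. The fusion $\theta\times\theta$ is classical. It contains $\theta$ twice. It also contains, once each, the two constituents of $\Lambda^2\mathbf{adj}\ominus\mathbf{adj}$, namely $\nu=2\omega_1+\omega_{N-2}$ and its conjugate. Thus $W=Y_1+Y_2$ with distinct simple summands, and by (B2) the line $v$ permutes them. If it fixes them, there is a loop.

Otherwise $vY_1=Y_2$. Suppose that neither $Y_i$ carries a loop. Then $W\otimes Y_i$ does not contain $Y_i$. Since $vW=W$, it does not contain $vY_i$ either. The quiver restricted to $\{v,Y_1,Y_2\}$ is then a triangle with one arrow in each direction on each edge, and so
$$
\dim\mathrm{Hom}(X\otimes X,X)=6 .
$$
On the other hand, $\nu$ has three nonzero affine labels. Its multiplicity in $\theta^{\otimes3}$ is therefore at least
$$
N_{\theta\theta}^\theta N_{\theta\theta}^\nu+N_{\theta\theta}^\nu N_{\theta\nu}^\nu=2+2=4 .
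$$
The same holds for $\bar\nu$, and the vacuum occurs twice. By (B1) the dimension is at least $10$, a contradiction. This establishes (9).

**Counting particles.** Let $b_{\Lambda\mu}$ be the branching coefficients of $Spin(d)_1$ to $G_k$, and let $Z=b^Tb$ be the modular invariant. The eigenvalues of $\mathsf N_\lambda$ are $S_{\lambda\mu}/S_{0\mu}$, with multiplicity $Z_{\mu\mu}$ [20]. Using $SZ=ZS$ and the Verlinde formula,
$$
\mathrm{Tr}\,\mathsf N_\lambda=\sum_\mu Z_{\mu\mu}\frac{S_{\lambda\mu}}{S_{0\mu}}=\sum_{\mu,\nu}Z_{\mu\nu}N_{\lambda\mu}^\nu. \tag{B3}
$$

For adjoint matter, the spinor modules contain only the Weyl vector $\rho$. Its multiplicity is $2^{(r-1)/2}$ for odd $r$, and $2^{r/2-1}$ in each spinor for even $r$ [21]. Applying $S$ to this branching rule gives
$$
S_{\rho\mu}=2^{-r/2}(b_{1\mu}-b_{v\mu}).
$$
No weight occurs in both $1$ and $v$, since their spins differ. Hence
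$$
Z_{\mu\mu}=2^r|S_{\rho\mu}|^2+2^{r-1}\delta_{\mu\rho},\qquad \frac{S_{\theta\rho}}{S_{0\rho}}=-1 .
$$
Equation (B3) becomes $\mathrm{Tr}\,\mathsf N_\theta=2^rN_{\theta\rho}^\rho-2^{r-1}$. All $r+1$ affine labels of $\rho$ equal one, so $N_{\theta\rho}^\rho=r$. This proves (10).

## Appendix C: Product Gauge Groups

Consider any gapped theory, with an independent coupling $g_i$ for each factor of the gauge group. The current blocks are tensor products. The light-front momenta $P^\pm$ are sums of commuting terms, one for each factor, so the excitations of different factors decouple. Abelian factors contribute free massive bosons.

Fix a simple factor $G_i$ of level $k_i\ge2$, with adjoint weight $\theta_i$. The bounds (6) and (7) hold for all $0<\Delta<1$. They place the lowest level of $\mathcal S_{\theta_i}$ below the two-particle threshold of that factor, because
$$
1+2\Delta<4\Big(1+\frac{\pi\Delta}2\Big),\qquad (1+\Delta)(1+2\Delta)<4\cdot 3 .
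$$
This level is therefore a stable multiplet, with mass in the window (1) for $(g_i,k_i,h_i)$. We have not shown that it is the lightest in its factor when $\Delta_i>7/9$.

The multiplet contains solitons, since $\theta_i\not\subset\mathcal A$. It also contains particles, in at least one universe. By (B3), it suffices to find a primary in some $Spin(d)_1$ module that has two nonzero affine labels for $G_i$.

Take the highest weight of a constituent of $\mathbf R$ charged under $G_i$, and let $q\geq1$ be its level for that factor. This primary lies in $v$, and it suffices if $q<k_i$. That is automatic for $q=1$. For larger $q$, restrict to the $SU(2)$ generated by the highest root. Then $\mathbf R$ contains spin $q/2$, which implies
$$
k_i\ge\frac{q(q+1)(q+2)}{12}.
$$
So $q<k_i$ unless $q=k_i=2$ and $\mathbf R$ restricts to one triplet plus singlets.

In that remaining case, the element $-1\in SU(2)$ acts trivially on $\mathbf R$ and is therefore central in $G_i$. This forces $G_i=SU(2)$, since in higher rank that element acts by $-1$ on some root vector. The spinor modules then contain the doublet of $SU(2)_2$, whose affine labels are $(1,1)$.

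Thus every simple factor of level at least two, in every gapped QCD$_2$, contributes a stable multiplet containing both particles and solitons.
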